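\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oref}{\Omega_{\mathrm{ref}}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{\Large\bf Global uniqueness in inertial-mode helioseismology:\\ Interior flow and viscosity from passive surface data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the viscous inertial modes of a rotating spherical shell, observed only at the surface, determine the flow and the viscosity in its interior. The model is the three-dimensional linearized anelastic Navier--Stokes system with stress-free boundaries. The background flow may be large and need not be axisymmetric. The viscosity is radial and satisfies the Herglotz condition. The data are the complex frequencies and the unnormalized horizontal surface velocities of all but finitely many modes. The same conclusion holds for the cross-covariance of randomly excited waves on any frequency interval, with sources of unknown strength. A small surface patch suffices under an analyticity assumption in the angular variables. For purely toroidal waves on a sphere, we show that data in an arbitrarily thin equatorial band determine the viscosity and a smooth rotation profile at all latitudes.
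\end{abstract}

\paragraph{Keywords.} Inverse spectral problems, passive imaging, helioseismology, inertial modes, linearized Navier--Stokes equations, observability, Gaussian beams.

\section{Introduction}

\emph{Helioseismology} infers the conditions inside the Sun from oscillations seen at its surface. Acoustic modes have been used to map the internal rotation, but they say little about the region close to the rotation axis.

\emph{Inertial modes}, which owe their existence to the Coriolis force, offer an independent probe \cite{Loptien,Gizon21}. Their frequencies, linewidths and horizontal surface velocities are now measured \cite{Gizon21,Joshi}, and one of them has been used to estimate the rotation rate at latitude $75^\circ$ and $0.8$ solar radii \cite{Dey}. The long-term aim is to invert such data for the flow and the turbulent viscosity throughout the convection zone. This raises a basic question: do surface observations determine these quantities, given that the waves are driven by unknown random sources?

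The mathematical study of this question was begun by Nguyen, Fournier, Gizon and Hohage \cite{NFGH}. They reduce a three-dimensional anelastic system to a scalar equation for toroidal waves on a sphere. For a known source and a wave observed at all latitudes, they prove that either the rotation or the viscosity is locally identifiable if the other is known. Uniqueness for random sources and at unobserved latitudes is left open; a passive imaging formulation is proposed in \cite{NHFG}. For acoustic waves, uniqueness results in passive imaging are available \cite{AHN,MH}.

In this article we treat the three-dimensional system itself, as well as its toroidal reduction. The closest results come from inverse spectral theory. Kurylev and Lassas \cite{KL} recover scalar non-self-adjoint operators from normalized boundary spectral data under a geometric control condition. Feizmohammadi and Krupchyk \cite{FK} showed that geometric conditions on the observation set can replace norming constants, when a Schr\"odinger potential on a known closed manifold is sought. Our approach builds on this idea. For viscous fluids with controlled sources or boundary values, Heck, Li and Wang \cite{HLW} determine the viscosity, and Kian, Oksanen and Zhao \cite{KOZ} determine the underlying manifold. The latter work passes to an auxiliary hyperbolic Stokes system, as we shall do. In our problem the operator is nonlocal and non-self-adjoint, its principal part is unknown, and the data are unnormalized tangential traces.

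\paragraph{Contributions.} To our knowledge, the following are the first global uniqueness results for inertial-mode helioseismology. All unknowns are determined simultaneously and without smallness conditions.
\begin{itemize}
\item In a shell of known density, the eigenvalues and unnormalized horizontal surface velocities of all but finitely many modes determine the viscosity $\gamma(r)$ and the entire three-dimensional background flow, provided $r\gamma'<2\gamma$. Viscosity and differential rotation are determined even if the density is unknown (Theorem \ref{thm:main}).
\item The same is true for the surface cross-covariance on an arbitrarily short frequency interval, with unknown source strength and spectrum (Theorem \ref{thm:passive}).
\item Any open patch of the surface suffices if the flow and the source strength are analytic in the angular variables (Theorem \ref{thm:patch}).
\item In the toroidal model of \cite{NFGH}, an arbitrarily thin equatorial band determines the viscosity and the rotation up to the poles, without analyticity (Theorem \ref{thm:band}).
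\end{itemize}

The proof runs as follows. We recombine the modes of two media with the same data into solutions of two auxiliary wave equations with the same surface trace. A Morawetz estimate, which accounts for the pressure and the unobserved inner boundary, bounds one solution by the other. It follows that a high-frequency wave packet in one medium has a partner in the other with the same surface signal. The delay between two arrivals of the packet at the surface determines the viscosity. The ratio of the two amplitudes is independent of any normalization and gives a line integral of the flow.

\paragraph{Structure.} Section \ref{sec:model} describes the models and the data. Section \ref{sec:forward} contains the forward analysis. Section \ref{sec:inverse} solves the inverse problem for modal data, and Section \ref{sec:passive} for cross-covariances. Partial observations are treated in Section \ref{sec:partial}, and open problems in Section \ref{sec:outlook}. Two appendices collect classical facts on Gaussian beams and Abel equations.

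\section{Model and observation of inertial modes}\label{sec:model}

\subsection{Anelastic waves in a shell}

Let $D=\{x\in\R^3:r_0<|x|<r_1\}$ with $r_0>0$, and let $\Gamma=\{|x|=r_1\}$ be the surface. We write $r=|x|$, $e_r=x/r$, $u_r=u\cdot e_r$, $\nabla_U=U\cdot\nabla$ and $\tau(u)=\nabla u+(\nabla u)^\top$. The subscript $S$ marks differential operators on the unit sphere $\Sph$, with colatitude $\theta$ and longitude $\phi$. In a frame rotating at the known rate $\Oref$, the wave velocity $u$ obeys the system derived in \cite[Sec.~2.1]{NFGH},
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_tu+\nabla_Uu+\nabla_uU+2\Oref\,e_z\times u&=-\nabla\varpi+\rho^{-1}\diver(\rho\gamma\,\tau(u))+f&&\text{in }D,\\
\diver(\rho u)&=0&&\text{in }D,\\
u_r=0,\qquad e_r\times\tau(u)e_r&=0&&\text{on }\partial D.
\end{aligned}
\end{equation}
Here $\gamma$ is the viscosity, $\rho$ the density, $U$ the background flow, $\varpi$ the reduced pressure and $f$ the source. The impenetrable stress-free boundary conditions are the usual ones in solar models \cite{Dey}.

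\begin{assumption}
A \emph{medium} consists of positive functions $\gamma,\rho\in C^\infty([r_0,r_1])$ and a field $U\in C^\infty(\overline D;\R^3)$ such that $\diver(\rho U)=0$ in $D$, $U_r=0$ on $\partial D$, and
\begin{equation}\label{eq:herglotz}
r\gamma'(r)<2\gamma(r)\qquad\text{for }r_0\le r\le r_1.
\end{equation}
\end{assumption}

Differential rotation corresponds to $U=(\Omega(r,\theta)-\Oref)\,e_z\times x$. Condition \eqref{eq:herglotz} holds for every constant or outwardly decreasing viscosity. In terms of
\[
y:=\log(r/r_0)\in[0,y_1],\qquad s:=r/\sqrt{\gamma},\qquad s_0:=s|_{y=0},\qquad s_1:=s|_{y=y_1},
\]
it reads $s_y>0$. This is the Herglotz condition for the speed $\sqrt\gamma$.

\paragraph{Operator formulation.} Put $\mu=\rho\gamma$. We equip $L^2(D;\C^3)$ with the product $\langle u,v\rangle=\int_D\rho\,u\cdot\bar v\,dx$ and the norm $\|\cdot\|$. Let $H$ be the orthogonal complement of $\nabla H^1(D)$, let $P$ be the orthogonal projection onto $H$, and let $V=H\cap H^1$. By Korn's inequality, the form $a(u,v)=\frac12\int_D\mu\,\tau(u):\overline{\tau(v)}\,dx$ on $V$ defines a self-adjoint operator $A\ge0$ in $H$. Then \eqref{eq:model} becomes $\partial_tu+Lu=Pf$, where
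\[
L=A+B,\qquad Bu=P(\nabla_Uu+Ku),\qquad Ku=\nabla_uU+2\Oref\,e_z\times u.
\]
The adjoint $L^*$ has the same form with $(-U,K^\top)$ in place of $(U,K)$. In Section \ref{sec:forward} we only use that $K$ is a smooth matrix field, so all results there also hold for $L^*$.

By elliptic regularity for the Stokes system with slip conditions \cite{ADN,SS}, the domain $\mathcal D(A)$ consists of the $H^2$ fields in $V$ that satisfy the boundary conditions, and generalized eigenvectors of $L$ are smooth on $\overline D$. For such fields, the last two lines of \eqref{eq:model} give
\begin{equation}\label{eq:bc}
u_y=u-(\diver_Su)\,e_r,\qquad e_r\times\curl u=-2u/r\qquad\text{on }\partial D.
\end{equation}
The observation operator $Ru=u|_\Gamma$ maps $V$ to the space $Y$ of tangential $L^2$ fields on $\Gamma$. We denote the radial vorticity by $\zeta=x\cdot\curl u$. Its trace $\zeta|_\Gamma=\curl_SRu$ is determined by $Ru$.

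\subsection{Toroidal waves on a sphere}\label{sec:sphere}

In the reduced model of \cite{NFGH}, scaled to the unit sphere, a medium consists of a constant $\gamma>0$ and a real function $\Omega\in C^\infty(\Sph)$ that depends only on $\theta$. Now $H$ is the space of divergence-free tangential $L^2$ fields, $P$ is the projection onto it, and $V=H\cap H^1$. A field $u\in V$ has a stream function $\Psi$ of mean zero and the vorticity $\zeta=\curl_Su=-\Delta_S\Psi$. We take $\|u\|_V=\|\zeta\|_{L^2}$. The operator $L=A+B$ is given by
\begin{equation}\label{eq:sphere}
\curl_S(Lu)=-\gamma\Delta_S\zeta+\beta_\Omega\partial_\phi\zeta+\alpha_\Omega\partial_\phi\Psi,
\end{equation}
where $A$ corresponds to the first term, $\beta_\Omega=\Omega-\Oref$ and $\alpha_\Omega=(\frac1{\sin\theta}\frac d{d\theta})^2(\Omega\sin^2\theta)$. We observe $Ru=\zeta|_O\in Y=L^2(O)$ in a band $O=\{\epsilon<\theta<\pi-\epsilon\}$ with $0<\epsilon<\pi/2$. This can be computed from the velocity or from the stream function in $O$.

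\subsection{Modal data and cross-covariances}\label{sec:data}

The following definitions apply to both models. A tilde always refers to a second medium.

\paragraph{Modal data.} For $\lambda\in\C$ let $E_\lambda$ be the generalized eigenspace of $L$, and let
\[
\mathcal S_\lambda=\{\,t\mapsto Re^{-tL}u^0\;:\;u^0\in E_\lambda\,\}
\]
be the space of signals that it produces. Two media have \emph{the same modal data} if $\mathcal S_\lambda=\tilde{\mathcal S}_\lambda$ for all but finitely many $\lambda\in\C$. For a simple mode, $\mathcal S_\lambda$ records the frequency, the damping rate, and the observed pattern up to a complex factor.

\paragraph{Cross-covariances.} The response to a source with time dependence $e^{-i\omega t}$ is $(L-i\omega)^{-1}Pf$. If the source is random with covariance $\Pi(\omega)Q$, the observed response has the covariance
\begin{equation}\label{eq:cov}
\mathcal C(\omega)=\Pi(\omega)\,R(L-i\omega)^{-1}Q\,(L^*+i\omega)^{-1}R^*:Y\to Y.
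\end{equation}
It is defined for all real $\omega$ outside a discrete set. We assume that the spectrum $\Pi$ is meromorphic in $\C$ with finitely many zeros and poles. This includes white, Lorentzian and Gaussian spectra. For the spatial covariance $Q:V\to V^*$ we allow two types:
\begin{itemize}
\item[(S1)] \emph{Spatially uncorrelated body forces:} $Qv=P(qv)$ with a smooth strength $q\ge0$ that is positive on $\Gamma$ (in the toroidal model, on the equator).
\item[(S2)] \emph{Surface stresses on the shell:} $Q=R^*Q_\Gamma R$ with any bounded operator $Q_\Gamma$ on $Y$ such that $\langle Q_\Gamma h,h\rangle_Y>0$ for $h\ne0$.
\end{itemize}
Neither $\Pi$ nor $Q$ is assumed to be known.

\section{Inertial modes and their surface traces}\label{sec:forward}

We first record two facts that hold in both models, and then prove the observability estimate for the shell. Let $\Ec$ be the space of finite sums of generalized eigenvectors of $L$.

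\subsection{Completeness and an auxiliary wave equation}

\begin{lemma}[Modes]\label{lem:modes}
The operator $L$ has compact resolvent, and $\Ec$ is dense in $V$. If $\re z$ is large, then
\begin{equation}\label{eq:coercive}
\re\langle(L+z)v,v\rangle\ge c\,\big(\|v\|_V^2+\re z\,\|v\|^2\big),\qquad v\in V.
\end{equation}
Every half-plane $\re\lambda\le C$ contains only finitely many eigenvalues. If $L\psi=\lambda\psi$, $\|\psi\|=1$ and $k^2=\re\lambda$ is large, then $ck\le\|\psi\|_V\le Ck$ and $|\im\lambda|\le Ck$.
\end{lemma}

\begin{proof}
Since $V\subset H^1$, the min-max principle shows that the $j$-th eigenvalue of $A+I$ is at least $cj^{2/3}$. So $(A+I)^{-1}$ is Hilbert--Schmidt. As $B:V\to H$ is bounded, $B(A+I)^{-1}$ is compact. Keldysh's theorem \cite[Ch.~V, Thm.~10.1]{GK} states that a relatively compact perturbation of a self-adjoint operator with resolvent in a Schatten class has discrete spectrum and complete generalized eigenvectors. Hence $\Ec$ is dense in $H$. For large real $z$, the operator $(L+z)^{-1}:H\to V$ is bounded, has dense range and preserves $\Ec$. Thus $\Ec$ is dense in $V$. The other claims follow from $|\langle Bv,v\rangle|\le C\|v\|_V\|v\|$.
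\end{proof}

For $u^0\in\Ec$ we define
\[
u(t)=\cos(t\sqrt L)\,u^0:=\sum_{j\ge0}\frac{(-t^2L)^j}{(2j)!}\,u^0,\qquad t\in\R.
\]
From now on $u(t)$ always denotes this function, and $\zeta(t)$ its vorticity. It stays in a finite-dimensional space of smooth fields and solves $u_{tt}+Lu=0$ with $u(0)=u^0$, $u_t(0)=0$. The variable $t$ is no longer physical time.

\begin{lemma}[Auxiliary waves]\label{lem:wave}
There are $C,\sigma>0$ such that for all $u^0\in\Ec$
\begin{gather}
\|u(t)\|_V+\|u_t(t)\|\le Ce^{\sigma|t|}\|u^0\|_V,\qquad\|u(t)\|\le Ce^{\sigma|t|}\|u^0\|,\label{eq:energy}\\
\|u^0\|_Z\le C\|u\|_{L^2(0,2;Z)}\qquad\text{for }Z\in\{H,V\}.\label{eq:back}
\end{gather}
\end{lemma}

\begin{proof}
The energy $a(u,u)+\|u\|^2+\|u_t\|^2$ of a solution has the derivative $2\re\langle u-Bu,u_t\rangle$. Gronwall's lemma gives the first bound in \eqref{eq:energy}. The second follows in the same way from the solution $\int_0^tu$, whose initial data are $(0,u^0)$. For \eqref{eq:back}, apply \eqref{eq:energy} to the identity $u^0=2\cos(t\sqrt L)u(t)-u(2t)$ and integrate over $0<t<1$.
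\end{proof}

We choose one $\sigma$ for both media and their adjoints, and put $\eta(t)=1/\cosh((2\sigma+1)t)$. Then $|\eta'|+|\eta''|\le C\eta$.

\subsection{Bounds for the pressure}

The projection $P$ makes $L$ nonlocal. The next lemma shows that this has only a lower order effect in weighted estimates. We write $[u]^2=\|u\|^2+\|u\|_{L^2(\partial D)}^2$.

\begin{lemma}[Pressure]\label{lem:pressure}
Let $W=U-(\mu'/\rho)e_r$. There is a smooth matrix field $K_1$ such that for every $u\in\Ec$
\begin{equation}\label{eq:local}
Lu=-\gamma\Delta u+\nabla_Wu+K_1u+\nabla\varpi,
\end{equation}
where $\varpi$ satisfies, for every real $\vartheta\in C^\infty(\overline D)$,
\begin{equation}\label{eq:pressure}
\|\varpi\|\le C[u],\qquad\|\vartheta\nabla\varpi\|\le C\|\vartheta\nabla u\|+C_\vartheta[u].
\end{equation}
The constant $C$ does not depend on $\vartheta$.
\end{lemma}

\begin{proof}
We have $\diver u=-(\rho'/\rho)u_r$, $\tau(u)e_r=\partial_ru+\nabla u_r-(u-u_re_r)/r$ and
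\[
\rho^{-1}\diver(\mu\tau(u))=\gamma\Delta u+\gamma\nabla\diver u+(\mu'/\rho)\,\tau(u)e_r.
\]
A radial function times $\nabla u_r$ is a gradient up to a term of order zero. Hence $Lu=PZ$ with $Z=-\gamma\Delta u+\nabla_Wu+K_1u$ for a suitable $K_1$. Define $\varpi$ by $\nabla\varpi=PZ-Z$ and $\int_D\rho\varpi\,dx=0$. This gives \eqref{eq:local}.

By \eqref{eq:bc}, the field $\curl u-2e_r\times u/r$ is normal on $\partial D$. Therefore
\[
Z_0:=\rho^{-1}\curl\big(\mu(\curl u-2e_r\times u/r)\big)
\]
is orthogonal to all gradients. Since $-\Delta u=\curl\curl u+\nabla(\rho'u_r/\rho)$, we have $Z=Z_0+D_1u$ with a differential operator $D_1$ of first order. Thus
\begin{equation}\label{eq:neumann}
\langle\nabla\varpi,\nabla\chi\rangle=-\langle D_1u,\nabla\chi\rangle\qquad\text{for all }\chi\in H^1(D).
\end{equation}
Let $\chi$ solve $-\diver(\rho\nabla\chi)=\rho\varpi$ with zero Neumann data and $\|\chi\|_{H^2}\le C\|\varpi\|$. One integration by parts on the right of \eqref{eq:neumann} gives $\|\varpi\|^2\le C[u]\|\chi\|_{H^2}$, which is the first bound. The choice $\chi=\vartheta^2\varpi$ and Young's inequality give $\|\vartheta\nabla\varpi\|\le C(\|\vartheta D_1u\|+\|\varpi\nabla\vartheta\|)$. This implies the second bound.
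\end{proof}

\subsection{Observability from the surface}

We regard the Cartesian components of $u$ as functions on $\R\times(0,y_1)\times\Sph$. In this subsection and in Lemma \ref{lem:compare}, $\int$ denotes the integral over this set with the product measure, and $\int_\Gamma$ the integral over $\R\times\{y_1\}\times\Sph$. Define
\[
N(u^0)^2=\int\eta\,\big(|u_y|^2+y|u_t|^2+y|\nabla_Su|^2\big),\qquad
J(u^0)=\int_\Gamma\eta\,\big(s_1^2|u_t|^2-|\zeta|^2\big).
\]
The quantity $J(u^0)$ depends only on $s_1$ and on the surface signal $Ru$.

\begin{proposition}[Observability]\label{prop:obs}
There are $c,C>0$ such that for all $u^0\in\Ec$
\[
c\,N(u^0)^2\le J(u^0)+C\|u^0\|^2,\qquad|J(u^0)|\le C\|u^0\|_V^2.
\]
\end{proposition}

\begin{proof}
Since $r^2\Delta=\partial_y^2+\partial_y+\Delta_S$, Lemma \ref{lem:pressure} gives
\[
s^2u_{tt}-u_{yy}-\Delta_Su=G,\qquad G:=u_y-s^2(\nabla_Wu+K_1u+\nabla\varpi).
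\]
We use a multiplier of Morawetz type \cite{Morawetz} whose leading coefficient vanishes at the inner boundary. With $M\ge1$ to be chosen, let
\[
m=e^{My}-1,\qquad h=\tfrac12m_y+\varepsilon m,\qquad\varepsilon=\tfrac12\min(s_y/s)>0.
\]
Multiply the equation by $\eta\,(m\bar u_y+h\bar u)$, take real parts and integrate by parts. By \eqref{eq:energy} there are no terms at $t=\pm\infty$. By \eqref{eq:bc} we have $u_y\cdot\bar u=|u|^2$ on $\partial D$. The result is
\begin{equation}\label{eq:morawetz}
\begin{aligned}
&\int\eta\,\Big((m_y+\varepsilon m)|u_y|^2+(ss_y-\varepsilon s^2)\,m|u_t|^2+\varepsilon m|\nabla_Su|^2\Big)\\
&\qquad=\frac{m(y_1)}2\int_\Gamma\eta\,\big(s_1^2|u_t|^2+|u_y|^2-|\nabla_Su|^2\big)
+\re\int m\,(\eta G+\eta's^2u_t)\cdot\bar u_y\\
&\qquad\quad+\re\int\eta h\,G\cdot\bar u+\mathcal R.
\end{aligned}
\end{equation}
Here and below, $\mathcal R$ stands for terms bounded in modulus by $C_M\int_\R\eta\,[u]^2dt$. Note that $ss_y-\varepsilon s^2\ge\varepsilon s^2$. We treat the three integrals on the right in turn.

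For a tangential field on $\Sph$, the formulas of Gauss and Bochner show that the Cartesian components satisfy $\|\nabla_Su\|_{L^2}^2=\|\diver_Su\|_{L^2}^2+\|\curl_Su\|_{L^2}^2$. By \eqref{eq:bc}, $|u_y|^2=|u|^2+|\diver_Su|^2$ on $\Gamma$. Hence the first term equals $\frac12m(y_1)J(u^0)+\mathcal R$.

Next, put $\vartheta=m/\sqrt{m_y}$, so that $\vartheta^2\le m/M$. By Young's inequality and \eqref{eq:pressure}, the modulus of the second term is at most
\[
\frac12\int\eta\,m_y|u_y|^2+\frac CM\int\eta\,m\,\big(|u_t|^2+|u_y|^2+|\nabla_Su|^2\big)+\mathcal R,
\]
with $C$ independent of $M$.

The third term is of type $\mathcal R$. Indeed, the derivatives of $u$ enter $G$ through one real vector field $X$, and $\re(Xu\cdot\bar u)=\frac12X|u|^2$ can be integrated by parts. At each time, the pressure contributes a term $\langle\nabla\varpi,h_1u\rangle$ with a smooth real radial function $h_1$. Since $u\in H$, this equals $-\langle\varpi\nabla h_1,u\rangle$, and \eqref{eq:pressure} applies.

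We now fix $M$ so large that the terms with $C/M$ are absorbed on the left of \eqref{eq:morawetz}. Since $m\ge y$ and $m_y\ge1$, we obtain $cN(u^0)^2\le J(u^0)+\mathcal R$. The trace inequality $[u]^2\le\delta\|u_y\|^2+C_\delta\|u\|^2$ with small $\delta$, together with \eqref{eq:energy}, gives the first claim. For the second, solve \eqref{eq:morawetz} for $J(u^0)$ and bound all other terms by \eqref{eq:energy}.
\end{proof}

\section{Inverse problem for viscosity and flow}\label{sec:inverse}

\subsection{Matching of wave fields}

We call $(u^0,\tilde u^0)\in\Ec\times\tilde\Ec$ a \emph{matched pair} if $RL^ju^0=R\tilde L^j\tilde u^0$ for all $j\ge0$. Matched pairs form a linear space, and they satisfy $Ru(t)=R\tilde u(t)$ for all $t$. If the modal data are the same, then for all but finitely many $\lambda$ every $u^0\in E_\lambda$ belongs to a matched pair. The next lemma holds in both models.

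\begin{lemma}[Matching]\label{lem:match}
Let two media have the same modal data. Let $\tilde N$ be a seminorm on $\tilde\Ec$, given by a Hermitian form, such that
\begin{itemize}
\item[(a)] $\tilde N(\tilde u^0)\le C(\|u^0\|_V+\|\tilde u^0\|)$ for all matched pairs;
\item[(b)] every set that is bounded for $\tilde N+\|\cdot\|$ is precompact in $\tilde H$.
\end{itemize}
Then for every sequence $d_k\rightharpoonup0$ in $V$ there are matched pairs $(u_k^0,\tilde u_k^0)$ with
\begin{equation}\label{eq:match}
\|u_k^0-d_k\|_V\to0,\qquad\|u_k^0\|+\|\tilde u_k^0\|\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the completion of the space of matched pairs in the Hilbert norm $(\|u^0\|_V^2+\tilde N(\tilde u^0)^2+\|\tilde u^0\|^2)^{1/2}$. The two components extend to bounded operators $\iota:\mathcal X\to V$ and $\tilde\iota:\mathcal X\to\tilde H$. By (b), $\tilde\iota$ is compact. By (a), $\|\cdot\|_{\mathcal X}\le C(\|\iota\cdot\|_V+\|\tilde\iota\cdot\|)$. Such an estimate implies that $\iota$ has closed range (Peetre's lemma \cite[Ch.~2, Lemma 5.1]{LM}). The range contains all but finitely many $E_\lambda$, so it has finite codimension by Lemma \ref{lem:modes}.

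Hence there is a bounded operator $\mathcal T:V\to\mathcal X$ such that $I-\iota\mathcal T$ has finite rank. Compact operators map weakly null sequences to null sequences. Thus $\iota\mathcal Td_k-d_k\to0$ in $V$, $\tilde\iota\mathcal Td_k\to0$ in $\tilde H$, and $d_k\to0$ in $H$. It remains to choose a matched pair within distance $1/k$ of $\mathcal Td_k$.
\end{proof}

\begin{lemma}[Comparison in the shell]\label{lem:compare}
If $\tilde s_1\le s_1$, then the seminorm $\tilde N$ of Proposition \ref{prop:obs} satisfies (a) and (b). Moreover, all matched pairs satisfy
\begin{equation}\label{eq:gain}
(s_1^2-\tilde s_1^2)\int_\Gamma\eta\,|\zeta|^2\le C\big(\|u^0\|_V^2+\|\tilde u^0\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For a matched pair, $\tilde J(\tilde u^0)=J(u^0)-(s_1^2-\tilde s_1^2)\int_\Gamma\eta|u_t|^2$. Proposition \ref{prop:obs}, applied to both media, yields
\[
c\,\tilde N(\tilde u^0)^2+(s_1^2-\tilde s_1^2)\int_\Gamma\eta\,|u_t|^2\le C\big(\|u^0\|_V^2+\|\tilde u^0\|^2\big).
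\]
This proves (a). It also proves \eqref{eq:gain}, because $\int_\Gamma\eta|\zeta|^2=s_1^2\int_\Gamma\eta|u_t|^2-J(u^0)$.

For (b), take a bounded sequence. For each $\delta>0$ the waves $\tilde u$ are bounded in $H^1((0,2)\times\{y>\delta\})$. The bounds on $\tilde u$ and $\tilde u_y$ show that their squared $L^2$ norms on $(0,2)\times\{y<\delta\}$ are at most $C\delta$. By Rellich's theorem a subsequence is Cauchy in $L^2((0,2)\times D)$. By \eqref{eq:back} its initial values are Cauchy in $\tilde H$.
\end{proof}

\subsection{Probing the radial vorticity}

Let $\Lc=x\times\nabla$. Then $\zeta=\Lc\cdot u$, $\Lc\cdot\nabla=0$ and $\Lc\cdot\Lc=\Delta_S$. The components of $\Lc$ commute with $\Delta$, with $\partial_r$ and with radial functions. Applying $\Lc\,\cdot$ to $u_{tt}+Lu=0$ and to \eqref{eq:bc}, and using \eqref{eq:local}, we obtain a scalar problem without pressure:
\begin{equation}\label{eq:scalar}
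\Pc\zeta:=\zeta_{tt}-\rho^{-1}\diver(\mu\nabla\zeta)+\nabla_U\zeta=F\ \text{ in }D,\qquad
\Nc\zeta:=\mu(\partial_r\zeta-\zeta/r)=0\ \text{ on }\Gamma.
\end{equation}
The right-hand side $F=-\sum_j[\Lc_j,\nabla_U]u_j-\Lc\cdot(K_1u)$ involves only vector fields that are tangent to $\partial D$. Integration by parts therefore gives
\begin{equation}\label{eq:F}
\Big|\int_D\rho F\bar v\,dx\Big|+\Big|\int_D\rho\,\zeta\bar v\,dx\Big|\le C\|u\|\,\|v\|_{H^1}.
\end{equation}
The formal adjoint $\Pc^*$ is obtained from $\Pc$ by reversing the sign of $U$.

A \emph{ray} is a unit speed geodesic $x(t)$ of the metric $\gamma^{-1}|dx|^2$, and we write $\xi=\dot x/\gamma$. It lies in a plane through the origin, where the metric is $s^2(dy^2+d\phi^2)$ in terms of a polar angle $\phi$. Its \emph{parameter} $p=|x\times\xi|$ is constant, and $|\dot\phi|=p/s^2$, $|\dot y|=\sqrt{s^2-p^2}/s^2$.

Let $s_0<p<s_1$. By \eqref{eq:herglotz}, a ray that enters through $\Gamma$ at time $t_-$ turns at $s=p$ and leaves through $\Gamma$ at time $t_+=t_-+T(p)$. It crosses $\Gamma$ transversally and does not touch the inner boundary. We call it a \emph{chord}. If $y(s)$ denotes the inverse of $s(y)$, then
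\begin{equation}\label{eq:time}
T(p)=2\int_p^{s_1}\frac{s^2\,y'(s)}{\sqrt{s^2-p^2}}\,ds.
\end{equation}

Appendix \ref{app:beams} provides \emph{beams} $v_k$, $k\in\mathbb N$, concentrated on a given chord. They are bounded in $H^1$ and satisfy $\Pc^*v_k=O(k^{-\infty})$ and $\Nc v_k=g_k^-+g_k^++O(k^{-\infty})$. The \emph{packets} $g_k^-$ and $g_k^+$ are localized at the entry and at the exit, and either one can be prescribed. We write $(\zeta,g)=\int_{\R\times\Gamma}\zeta\bar g\,dS\,dt$.

\begin{lemma}[Beam identity]\label{lem:green}
Let $u_k^0\in\Ec$ with $\|u_k^0\|\to0$, and let $Ru_k$ be bounded in $L^2_{\rm loc}(\R\times\Gamma)$. For a beam along a chord with $t_-<0<t_+$ we have, for both signs,
\[
\pm(\zeta_k,g_k^\pm)=-\int_D\rho\,\zeta_k(0)\,\overline{\partial_tv_k(0)}\,dx+o(1).
\]
\end{lemma}

\begin{proof}
Let $c_k(t)=\int_D\rho\,(\partial_t\zeta_k\,\bar v_k-\zeta_k\,\partial_t\bar v_k)\,dx$. Green's formula, \eqref{eq:scalar} and the assumptions on $U$ give
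\[
c_k'=\int_D\rho\,\big(F_k\bar v_k-\zeta_k\overline{\Pc^*v_k}\big)\,dx-\int_\Gamma\zeta_k\,\overline{\Nc v_k}\,dS.
\]
By \eqref{eq:F} and \eqref{eq:energy}, the first integral tends to zero uniformly in $t$. The remainder $O(k^{-\infty})$ in $\Nc v_k$ is negligible because $\zeta_k|_\Gamma=\curl_SRu_k$. The function $c_k$ vanishes before the beam enters and after it has left. Now integrate over $t<0$ and over $t>0$, and use $\partial_t\zeta_k(0)=0$.
\end{proof}

\subsection{Unique identifiability}

\begin{theorem}[Global uniqueness -- modal data]\label{thm:main}
Let two media in the shell have the same modal data. Then $\gamma=\tilde\gamma$, and $U-\tilde U=\gamma\nabla\chi$ for some $\chi\in C^\infty(\overline D)$ that vanishes on $\Gamma$. Moreover:
\begin{itemize}
\item[(i)] If $\rho=\tilde\rho$, then $U=\tilde U$ in $D$.
\item[(ii)] For arbitrary densities, the longitudinal averages of $U_\phi$ and $\tilde U_\phi$ agree. In particular, if both flows are differential rotations, then $\Omega=\tilde\Omega$ in $D$.
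\end{itemize}
\end{theorem}

\begin{proof}
By symmetry we may assume $\tilde s_1\le s_1$, so that Lemmas \ref{lem:match} and \ref{lem:compare} apply.

We begin with a construction that is used in Steps 1--3. Take a chord $\ell$ of the first medium with parameter $p$ and $t_-<0<t_+$. Take a beam $v_k$ along $\ell$ with positive intensity $I(t)=\lim_k\int\rho|\partial_tv_k|^2dx$, and with $\partial_tv_k(0)$ compactly supported in $D$. The toroidal fields
\[
d_k=k^{-2}\Lc\,\partial_tv_k(0)
\]
belong to $V$. By \eqref{eq:freeze} they satisfy $\|d_k\|\to0$, $\Lc\cdot d_k=-p^2\partial_tv_k(0)+o(1)$ in $L^2$, and
\begin{equation}\label{eq:dk}
\limsup_k\|d_k\|_V^2\le C\,I(0),
\end{equation}
where $C$ depends neither on the chord nor on the beam. In particular $d_k\rightharpoonup0$ in $V$. Choose matched pairs as in \eqref{eq:match}. Then
\begin{equation}\label{eq:zeta0}
\zeta_k(0)=-p^2\partial_tv_k(0)+o(1)\qquad\text{in }L^2(D).
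\end{equation}
We have $\tilde\zeta_k=\zeta_k$ on $\R\times\Gamma$, and $R\tilde u_k=Ru_k$ is locally bounded in $L^2$ by \eqref{eq:energy}. So Lemma \ref{lem:green} applies in both media. In the first it gives
\begin{equation}\label{eq:signal}
\pm(\zeta_k,g_k^\pm)\to p^2I(0)>0.
\end{equation}

\emph{Step 1: the viscosity at the surface.} Suppose that $\tilde s_1<s_1$. Take $p$ so close to $s_1$ that $T(p)<1$. By \eqref{eq:gain}, \eqref{eq:match} and \eqref{eq:dk},
\[
\limsup_k\|\zeta_k\|^2_{L^2((-1,1)\times\Gamma)}\le C\,I(0).
\]
At the exit we have $|\xi_r|=\sqrt{s_1^2-p^2}/r_1$, so \eqref{eq:flux} gives $\lim_k\|g_k^+\|_{L^2}^2\le C\sqrt{s_1^2-p^2}\,I(0)$. Both constants are independent of $p$. Now \eqref{eq:signal} and the Cauchy--Schwarz inequality yield $p^2\le C(s_1^2-p^2)^{1/4}$, which is false for $p$ near $s_1$. Hence $s_1=\tilde s_1$, and the two media now play symmetric roles.

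\emph{Step 2: the viscosity in the interior.} Let $s_*=\max(s_0,\tilde s_0)$ and $s_*<p<s_1$. Suppose that $\tilde T(p)<T(p)$. Take chords $\ell$ and $\tilde\ell$ of the two media with parameter $p$ that enter at the same point, in the same direction, at the time $t_-=\delta-\tilde T(p)<0$. Here $\delta>0$ is small. Apply the construction above to $\ell$.

Let $\tilde v_k$ be a beam of the second medium along $\tilde\ell$ with $\tilde g_k^-=g_k^-$. Lemma \ref{lem:green} for the second medium and \eqref{eq:signal} give
\begin{equation}\label{eq:signal2}
(\zeta_k,\tilde g_k^+)=-(\zeta_k,g_k^-)+o(1)\to p^2I(0).
\end{equation}
The chord $\tilde\ell$ leaves at time $\delta$. Let $\ell^\sharp$ be the chord of the \emph{first} medium that leaves at the same time and point, in the same direction. It also has parameter $p$. Let $v_k^\sharp$ be a beam of the first medium along $\ell^\sharp$ with exit packet $\tilde g_k^+$. By Lemma \ref{lem:green} and \eqref{eq:zeta0},
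\begin{equation}\label{eq:overlap}
(\zeta_k,\tilde g_k^+)=p^2\int_D\rho\,\partial_tv_k(0)\,\overline{\partial_tv_k^\sharp(0)}\,dx+o(1).
\end{equation}
At time $0$, the chord $\ell^\sharp$ is within distance $O(\delta)$ of $\Gamma$. The chord $\ell$ has then travelled for the time $\tilde T(p)-\delta$. Since $0<\tilde T(p)<T(p)$, its distance from $\Gamma$ stays bounded below as $\delta\to0$. For small $\delta$ the two beams are therefore concentrated at different points at time $0$, and the right-hand side of \eqref{eq:overlap} tends to zero. This contradicts \eqref{eq:signal2}.

By symmetry, $T=\tilde T$ on $(s_*,s_1)$. We conclude by the classical argument of Herglotz and Wiechert. By \eqref{eq:time} and Lemma \ref{lem:abel}(i), $y'(s)=\tilde y'(s)$ on $(s_*,s_1)$. Since $y(s_1)=\tilde y(s_1)=y_1$, the two functions agree on $[s_*,s_1]$. One of them vanishes at $s_*$, so both do. Thus $s_0=\tilde s_0$ and $\gamma=\tilde\gamma$.

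\emph{Step 3: line integrals of the flow.} The two media now have the same chords. Take any chord $\ell$ with $t_-<0<t_+$, and define $v_k$, $\tilde v_k$ and $v_k^\sharp$ along $\ell$ as in Step 2. By Lemma \ref{lem:beams} we can use one phase for all three. Formulas \eqref{eq:signal2} and \eqref{eq:overlap} remain valid. By \eqref{eq:ratio}, the leading amplitude of $\tilde g_k^+$ at its centre is $\kappa$ times that of $g_k^+$, where
\[
\kappa=\exp\Big(\frac12\int_\ell\frac{U-\tilde U}\gamma\cdot dx\Big).
\]
The leading amplitudes of $v_k^\sharp$ and $v_k$ solve the same linear transport equation, so their ratio is $\kappa$ all along $\ell$. Hence $\partial_tv_k^\sharp(0)=\kappa\,\partial_tv_k(0)+o(1)$ in $L^2$. Comparing \eqref{eq:signal2} with \eqref{eq:overlap} gives $\kappa=1$. So the field $Z=(U-\tilde U)/\gamma$ has zero integral along every chord.

\emph{Step 4: inversion.} Put $\chi(x)=-\int_{|x|}^{r_1}Z_r(r\,x/|x|)\,dr$. Then $\chi=0$ on $\Gamma$. The field $Z-\nabla\chi$ has no radial component and has zero integral along every chord. Lemma \ref{lem:abel}(ii), applied in each plane through the origin, shows that $Z=\nabla\chi$. If $\rho=\tilde\rho$, then
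\[
\int_D\rho\gamma|\nabla\chi|^2dx=\int_D\rho\,(U-\tilde U)\cdot\nabla\chi\,dx=0,
\]
which proves (i). Part (ii) follows from $\int_0^{2\pi}\partial_\phi\chi\,d\phi=0$.
\end{proof}

\section{Passive imaging with unknown sources}\label{sec:passive}

The modes appear as poles of the cross-covariance, but the sources could cancel some of these poles. This is ruled out by the following condition, which is modelled on the Hautus test of control theory.
\begin{itemize}
\item[(E)] If $L^*\psi=\bar\lambda\psi$, $\psi\ne0$, and $\re\lambda$ is large enough, then $R(L+\bar\lambda)^{-1}Q\psi\ne0$.
\end{itemize}

\subsection{From cross-covariances to modal data}

The next result holds in both models and for any bounded observation operator $R$ on $V$.

\begin{proposition}[Extraction of modes]\label{prop:poles}
Let two media with their sources satisfy (E). If $\mathcal C(\omega)=\tilde{\mathcal C}(\omega)$ for all $\omega$ in some open interval, then the media have the same modal data.
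\end{proposition}

\begin{proof}
By \eqref{eq:coercive} and the resolvent identity, $(L-z)^{-1}:V^*\to V$ is meromorphic in $\C$, and its principal part at $\lambda$ has range in $E_\lambda$. So $\mathcal C=\tilde{\mathcal C}$ as meromorphic functions. For $h\in Y$ put
\[
F_h(z)=\Pi(-iz)\,Q(L^*+z)^{-1}R^*h,
\]
and define $\tilde F_h$ likewise. Both are holomorphic for large $\re z$.

Let $\lambda$ be an eigenvalue of $L$ with large real part. Let $u_h\in E_\lambda$ be the residue of $(L-z)^{-1}F_h(z)$ at $\lambda$, and define $\tilde u_h\in\tilde E_\lambda$ likewise. Since $L(L-z)^{-1}=I+z(L-z)^{-1}$, we have
\[
RL^ju_h=\operatorname{Res}_{z=\lambda}\,z^j\,\mathcal C(-iz)h=R\tilde L^j\tilde u_h,\qquad j\ge0.
\]
Thus every element of $E'=\operatorname{span}\{L^ju_h:j\ge0,\ h\in Y\}$ is matched with an element of $\tilde E_\lambda$.

Suppose that $E'\ne E_\lambda$. Since $L-\lambda$ is nilpotent on $E_\lambda/E'$, there is a nonzero functional on $E_\lambda$ that vanishes on $E'+(L-\lambda)E_\lambda$. Composed with the Riesz projection, it has the form $\langle\cdot,\psi\rangle$ with $L^*\psi=\bar\lambda\psi$ and $\psi\neq0$. Then for all $h$
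\[
0=\langle u_h,\psi\rangle=\operatorname{Res}_{z=\lambda}\frac{\langle F_h(z),\psi\rangle}{\lambda-z}
=-\Pi(-i\lambda)\,\big\langle h,R(L+\bar\lambda)^{-1}Q\psi\big\rangle_Y.
\]
This contradicts (E). Hence $\mathcal S_\lambda\subset\tilde{\mathcal S}_\lambda$ whenever $\re\lambda$ is large, and the reverse inclusion follows by symmetry. By Lemma \ref{lem:modes}, only finitely many eigenvalues remain.
\end{proof}

\subsection{Excitation and uniqueness}

\begin{proposition}[Excitation]\label{prop:excite}
In the shell, sources of type (S1) or (S2) satisfy (E).
\end{proposition}

\begin{proof}
Let $L^*\psi=\bar\lambda\psi$ with $\|\psi\|=1$ and $k^2=\re\lambda$ large. Put $w=(L+\bar\lambda)^{-1}Q\psi$.

\emph{Part 1: a lower bound for $R\psi$.} Apply Proposition \ref{prop:obs} for $L^*$ to the wave $\cos(\nu t)\psi$, where $\nu^2=\bar\lambda$. By Lemmas \ref{lem:modes} and \ref{lem:wave}, $|\nu|$ is comparable to $k$ and $|\im\nu|\le\sigma$. So the integrals of $\eta|\cos\nu t|^2$ and $\eta|\sin\nu t|^2$ lie between two positive constants, and we get
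\[
\|\psi_y\|^2+k^2\|\sqrt y\,\psi\|^2\le C\big(k^2\|R\psi\|_Y^2+1\big).
\]
Comparing $\psi(y)$ with $\psi(y+\delta)$ for $y<\delta$ shows that $\|\psi\|^2\le C(\delta^2\|\psi_y\|^2+\delta^{-1}\|\sqrt y\,\psi\|^2)$. With $\delta=k^{-2/3}$, the left-hand side of the last display is seen to be at least $ck^{4/3}$. Therefore
\begin{equation}\label{eq:lower}
\|R\psi\|_Y\ge c\,k^{-1/3}.
\end{equation}

\emph{Part 2: type (S2).} If $Rw=0$, then $\langle(L+\bar\lambda)w,w\rangle=\langle Q_\Gamma R\psi,Rw\rangle_Y=0$, so $w=0$ by \eqref{eq:coercive}. Then $\langle Q\psi,\psi\rangle=0$, which contradicts \eqref{eq:lower}.

\emph{Part 3: type (S1).} For $v\in V$ write $Qv=qv-\nabla\chi_v$ with $\chi_v$ of mean zero. This function solves $\diver(\rho\nabla\chi_v)=\rho\,v\cdot\nabla q$ with zero Neumann data, so $\|\chi_v\|_{H^2}\le C\|v\|$. Consequently $Q$ is bounded on $V$, and
\[
|a(Q\psi,v)-a(\psi,Qv)|\le C(\|v\|_V+k\|v\|).
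\]
The eigenvalue equation gives $a(\psi,Qv)=\bar\lambda\langle Q\psi,v\rangle+O(k\|v\|)$, and $\|BQ\psi\|\le Ck$. Hence $w_1=Q\psi-2\bar\lambda w$ satisfies
\[
|\langle(L+\bar\lambda)w_1,v\rangle|=|\langle(L-\bar\lambda)Q\psi,v\rangle|\le C(\|v\|_V+k\|v\|).
\]
With $v=w_1$ and \eqref{eq:coercive} we obtain $\|w_1\|_V+k\|w_1\|\le C$.

The eigenvalue equation also gives $|\langle\psi,v\rangle|\le Ck^{-1}\|v\|_V$ for $v\in V$. Since $P:H^1\to V$ is bounded,
\[
\|\nabla\chi_\psi\|^2=\langle q\psi,\nabla\chi_\psi\rangle=-\langle\psi,P(\chi_\psi\nabla q)\rangle\le Ck^{-1}\|\nabla\chi_\psi\|.
\]
So both $w_1$ and $\nabla\chi_\psi$ are $O(1)$ in $H^1$ and $O(k^{-1})$ in $L^2$. Their traces are then $O(k^{-1/2})$ in $L^2(\Gamma)$, and
\[
2\bar\lambda\,Rw=qR\psi+O(k^{-1/2})\qquad\text{in }Y.
\]
Since $q>0$ on $\Gamma$, \eqref{eq:lower} shows that $Rw\ne0$ for large $k$.
\end{proof}

\begin{theorem}[Global uniqueness -- passive data]\label{thm:passive}
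Let two media in the shell be driven by possibly different sources $(\Pi,Q)$ and $(\tilde\Pi,\tilde Q)$, each of type (S1) or (S2). If their cross-covariances \eqref{eq:cov} agree on some open frequency interval, then all conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:excite} and \ref{prop:poles}, the media have the same modal data.
\end{proof}

\section{Partial observations}\label{sec:partial}

Neither the far side of the Sun nor its polar regions are well observed. We give two results that allow for this.

\subsection{A surface patch of the shell}

For $G\in SO(3)$ let $(T_Gu)(x)=Gu(G^{-1}x)$ for vector fields and $(T_Gq)(x)=q(G^{-1}x)$ for functions. We call $U$ \emph{angularly analytic} if $G\mapsto T_GU\in C^1(\overline D)$ is real analytic, and likewise for $q$. Examples are all rotation laws $\Omega=\sum_{j=0}^n\Omega_j(r)\cos^j\theta$ with smooth coefficients $\Omega_j$, and all smooth radial source strengths.

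\begin{theorem}[Global uniqueness -- surface patch]\label{thm:patch}
Let $\Gamma'\subset\Gamma$ be open and nonempty, and let $U$ and $\tilde U$ be angularly analytic. Then Theorem \ref{thm:main} holds with the observation $Ru=u|_{\Gamma'}$. So does Theorem \ref{thm:passive}, for sources of type (S1) with angularly analytic strengths.
\end{theorem}

\begin{proof}
The unitary operators $T_G$ commute with $A$ and $P$. Thus $L_G:=T_GLT_G^{-1}=A+B_G$, where $B_G:V\to H$ depends analytically on $G$. Call $v\in H$ analytic if $G\mapsto T_Gv\in H$ is real analytic. For such $v$ and for $z$ outside the spectrum,
\[
T_G(L-z)^{-1}v=(L_G-z)^{-1}T_Gv
\]
is analytic in $G$ with values in $\mathcal D(A)\subset C(\overline D)$, locally uniformly in $z$. Hence $(L-z)^{-1}v$ and the Riesz projections of $v$ are analytic vectors whose traces are real analytic on $\Gamma$.

Analytic vectors are dense in $H$ by the Peter--Weyl theorem, so their Riesz projections fill each finite-dimensional space $E_\lambda$. Therefore all modes of both media have real analytic traces. If the modal data are the same on $\Gamma'$, they are the same on $\Gamma$. This proves the first claim.

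In the same way, each eigenvector $\psi$ of $L^*$ is analytic, and so is $Q\psi$. Hence $(L+\bar\lambda)^{-1}Q\psi$ has a real analytic trace, and Proposition \ref{prop:excite} implies (E) for the patch. Proposition \ref{prop:poles} now gives the second claim.
\end{proof}

\subsection{An equatorial band on the sphere}

\begin{theorem}[Global uniqueness -- equatorial band]\label{thm:band}
Consider two media in the toroidal model of Section \ref{sec:sphere}, observed in a band $O$ with any $\epsilon\in(0,\pi/2)$. Suppose that they have the same modal data, or that their cross-covariances for possibly different sources of type (S1) agree on an open frequency interval. Then $\gamma=\tilde\gamma$ and $\Omega=\tilde\Omega$ on the whole sphere.
\end{theorem}

\begin{proof}
\emph{Step 1: observability.} Let $\Pc=\partial_t^2-\gamma\Delta_S+\beta_\Omega\partial_\phi$. By \eqref{eq:sphere}, $\|\Pc\zeta(t)\|_{H^{-1}}+\|\zeta(t)\|_{H^{-1}}\le C\|u(t)\|$. The same holds for $L^*$ with $-\beta_\Omega$ in place of $\beta_\Omega$, because
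\[
\curl_S(L^*u)=-\gamma\Delta_S\zeta+\Delta_S(\beta_\Omega\partial_\phi\Psi)-\alpha_\Omega\partial_\phi\Psi.
\]
For any distribution $\zeta$ with $\Pc\zeta\in H^{-1}$, the $L^2$ wave front set of $\zeta$ is a union of null bicharacteristics of $\Pc$ \cite[Sec.~26.1]{Hormander}. These run along great circles, and so they meet $O$ within the time $\pi/\sqrt\gamma$. Let $t_0>2+\pi/\sqrt\gamma$ and $X=(-t_0,t_0)\times\Sph$. The closed graph theorem gives
\[
\|\zeta\|_{L^2((0,2)\times\Sph)}\le C\big(\|\zeta\|_{L^2((-t_0,t_0)\times O)}+\|\Pc\zeta\|_{H^{-1}(X)}+\|\zeta\|_{H^{-1}(X)}\big).
\]
With Lemma \ref{lem:wave} we conclude, for both $L$ and $L^*$, that
\begin{equation}\label{eq:obs2}
\|u^0\|_V\le C\big(\|\zeta\|_{L^2((-t_0,t_0)\times O)}+\|u^0\|\big).
\end{equation}
Applied to the second medium, this gives condition (a) of Lemma \ref{lem:match} for $\tilde N=\|\cdot\|_V$. Condition (b) is Rellich's theorem.

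\emph{Step 2: reduction to modal data.} Let $\psi$, $k$ and $w$ be as in the proof of Proposition \ref{prop:excite}. Then $\|w\|\le C$ by \eqref{eq:coercive}. Suppose that $Rw=0$. By \eqref{eq:sphere}, $\curl_S(q\psi)=\alpha_\Omega\partial_\phi\Psi_w$ in $O$, where $\Psi_w$ is the stream function of $w$. Hence $\|\curl_S\psi\|_{L^2(O')}\le C$ on a thinner band $O'$ where $q$ is bounded below. Then \eqref{eq:obs2} for $L^*$ and $O'$ gives $\|\psi\|_V\le C$, which is false for large $k$. So (E) holds, and by Proposition \ref{prop:poles} we may assume that the modal data are the same.

\emph{Step 3: the band.} Let $\chi(\theta)$ be real, smooth and compactly supported in $O$. Let $d_k$ have the vorticity $\chi e^{ik\phi}$, and choose matched pairs as in \eqref{eq:match}. The matching conditions for $j=0,1$ imply
\[
-(\gamma-\tilde\gamma)\Delta_S\zeta_k(0)+(\Omega-\tilde\Omega)\partial_\phi\zeta_k(0)
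=\alpha_{\tilde\Omega}\partial_\phi\tilde\Psi_k(0)-\alpha_\Omega\partial_\phi\Psi_k(0)\to0\quad\text{in }L^2(O).
\]
Testing with $k^{-2}\chi e^{ik\phi}$ and letting $k\to\infty$ gives $\gamma=\tilde\gamma$. Testing with $k^{-1}\chi e^{ik\phi}$ then gives $\int_{\Sph}(\Omega-\tilde\Omega)\chi^2\,dS=0$. Thus $\Omega=\tilde\Omega$ in $O$.

\emph{Step 4: the polar caps.} Fix $\theta_1\in(\epsilon,\pi/2)$. Let $\ell$ be a great circle arc in the cap $\{\theta\le\theta_1\}$ that avoids the pole and has both ends on $\{\theta=\theta_1\}$. Parametrize it as a ray on $[0,t_+]$. Take beams $v_k$ and $\tilde v_k$ of the two media along $\ell$, with the same phase and the same nonzero leading amplitude at $t=0$. By \eqref{eq:transport}, the leading amplitude of $\tilde v_k$ at $t_+$ is $\kappa$ times that of $v_k$, where
\[
\kappa=\exp\Big(\frac1{2\gamma}\int_\ell(\Omega-\tilde\Omega)\sin^2\theta\,d\phi\Big).
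\]
Let $d_k$ have the vorticity $-\gamma k^{-2}\Delta_S\partial_tv_k(0)=\partial_tv_k(0)+o(1)$, and choose matched pairs as in \eqref{eq:match}. Define $c_k$ and $\tilde c_k$ as in the proof of Lemma \ref{lem:green}, with integrals over $\Sph$ and $\rho=1$. There is no boundary term, so both are constant in $t$ up to $o(1)$. Moreover $c_k(0)\to-I(0)\ne0$.

Near $t=0$ and $t=t_+$ the beams are supported in $O$, where $\tilde\zeta_k=\zeta_k$. Also, $(\zeta_k,\partial_t\zeta_k)$ is bounded in $L^2\times H^{-1}$. Therefore $\tilde c_k(0)=c_k(0)+o(1)$ and $\tilde c_k(t_+)=\kappa\,c_k(t_+)+o(1)$. This forces $\kappa=1$.

In the coordinate $y=\log\tan(\theta/2)$, the round metric is $s^2(dy^2+d\phi^2)$ with $s=\sin\theta$, and $s_y>0$ in the cap. Lemma \ref{lem:abel}(ii) shows that $\Omega=\tilde\Omega$ there. The southern cap is treated in the same way.
\end{proof}

The authors of \cite{NFGH} do not expect finitely many frequencies and azimuthal orders to determine the rotation at unobserved latitudes. Theorem \ref{thm:band} is consistent with this, since it uses all azimuthal orders.

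\section{Conclusions and Outlook}\label{sec:outlook}

Within the anelastic model \eqref{eq:model} and under condition \eqref{eq:herglotz}, passive surface observations of inertial waves determine the viscosity and the differential rotation at every depth and latitude. If the density is known, they also determine the meridional circulation and the non-axisymmetric part of the steady flow. Neither the mode amplitudes nor the source strength are needed.

These are statements about exact data. The proofs use strongly damped modes and analytic continuation, and they give no stability estimate. It remains to quantify what the weakly damped modes that are measured in practice can resolve. Three further problems are open. The first is uniqueness in the shell for merely smooth flows when the polar caps are not observed. The second is to remove \eqref{eq:herglotz}, which fails for a steep rise of the viscosity at the base of the convection zone. The third is to include entropy perturbations and to determine the superadiabaticity.

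\appendix

\section{Gaussian beams}\label{app:beams}

We work in a slightly enlarged shell with smoothly extended coefficients ($n=3$), or on $\Sph$ with $\rho=1$ and $\nabla_U=\beta_\Omega\partial_\phi$ ($n=2$). A \emph{beam} along a compact ray segment is a sequence
\[
v_k=k^{n/4-1}e^{ik\Phi}\,b,\qquad b\sim\sum\nolimits_{j\ge0}k^{-j}b_j,
\]
supported in a thin tube around the curve $(t,x(t))$, such that $\Pc^*v_k=O(k^{-\infty})$ with all derivatives. The phase satisfies $\Phi=0$, $\Phi_t=-1$ and $\nabla\Phi=\xi$ on this curve, and $\im\Phi\ge c|x-x(t)|^2$. Shrinking the tube changes $v_k$ by $O(k^{-\infty})$, so we always take it as thin as needed. A chord is extended slightly at both ends, so that its beams start and end outside $\overline D$.

A \emph{packet} centred at an end $(t_\pm,x(t_\pm))$ of a chord is a sequence $g_k=k^{3/4}e^{ik\varphi}a$ on $\R\times\Gamma$, with $a\sim\sum k^{-j}a_j$ supported near the centre. At the centre, $\varphi=0$ and $d\varphi$ is the restriction of $-dt+\xi\cdot dx$ to $\R\times\Gamma$. Moreover, $\im\varphi$ is at least a positive constant times the squared distance from the centre. We use the following standard result of Ralston \cite[Sec.~2]{Ralston}; see also \cite[Ch.~2]{KKL}.

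\begin{lemma}\label{lem:beams}
\begin{itemize}
\item[(i)] Along every ray segment there are beams with any prescribed value of $b_0$ at one point. The phase can be chosen independently of $\rho$ and $U$. Along the ray,
\begin{equation}\label{eq:transport}
\frac d{dt}(\sqrt\rho\,b_0)=\Big(\Xi-\frac12U\cdot\xi\Big)\sqrt\rho\,b_0,\qquad\Xi=\frac12\big(\Phi_{tt}-\diver(\gamma\nabla\Phi)\big).
\end{equation}
\item[(ii)] A beam along a chord satisfies $\Nc v_k=g_k^-+g_k^++O(k^{-\infty})$ on $\R\times\Gamma$, with packets $g_k^\pm$ at the two ends. Either packet can be prescribed. The phase $\Phi$ depends only on $\gamma$ and on the phase $\varphi$ of that packet. If $\varphi$ is the restriction of a beam phase along this chord, that beam phase may be used.
\end{itemize}
\end{lemma}

Part (ii) is usually stated for Dirichlet traces. The construction for $\Nc$ is the same: since $\xi_r\ne0$, the eikonal and transport equations determine the Taylor series of $\Phi$ and $b_j$ along the ray from the boundary conditions $\Phi=\varphi$ and $i\mu\Phi_rb_j+\Nc b_{j-1}=a_j$, where $b_{-1}=0$.

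The functions $\rho$ and $\mu$ take the same values at both ends of a chord, while $\xi_r$ changes sign. By \eqref{eq:transport}, the leading amplitudes of the two packets at their centres are therefore related by
\begin{equation}\label{eq:ratio}
a_0^+=-a_0^-\exp\Big(\int_{t_-}^{t_+}\Xi\,dt-\frac12\int_\ell\frac U\gamma\cdot dx\Big).
\end{equation}

The substitution $x=x(t)+z/\sqrt k$ shows that for smooth $h$ supported in the tube
\begin{equation}\label{eq:freeze}
\big\|k^{n/4}e^{ik\Phi(t,\cdot)}h\big\|_{L^2}\to C(t)\,|h(x(t))|,\qquad C(t)>0.
\end{equation}
Thus, up to errors $o(1)$ in $L^2$, amplitudes and coefficients may be frozen at $x(t)$, and the operators $k^{-1}\partial_t$ and $k^{-1}\nabla$ act on $kv_k$ as multiplication by $-i$ and $i\xi(t)$. In particular $\|v_k\|_{H^1}+\|\partial_tv_k\|_{L^2}$ is bounded. The intensity $I(t)=\lim_k\int\rho|\partial_tv_k|^2dx$, with the integral taken over the whole cross-section of the tube, is positive if $b_0\ne0$ on the ray. Finally,
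\begin{equation}\label{eq:flux}
I'=-(U\cdot\xi)\,I,\qquad\lim_k\|g_k^+\|_{L^2(\R\times\Gamma)}^2=\mu(r_1)\,|\xi_r(t_+)|\,I(t_+).
\end{equation}
The first formula is the limit of the energy identity for $\Pc^*v_k=O(k^{-\infty})$. The second follows from the same substitution: we have $|a_0^+|=\mu|\xi_rb_0|$, and the map $(t,x)\mapsto x-x(t)$ on $\R\times\Gamma$ has the Jacobian $\gamma|\xi_r|$ at the centre.

\section{Abel equations and the ray transform}\label{app:abel}

The following facts are classical. The argument for (ii) is due to Cormack \cite{Cormack}; see Sharafutdinov \cite{Sharafutdinov} for tensor fields and rotationally symmetric metrics.

\begin{lemma}\label{lem:abel}
\begin{itemize}
\item[(i)] Let $\mathcal K$ be $C^1$ on $\{s_*<p\le s\le s_1\}$ with $\mathcal K(p,p)\ne0$, and let $h$ be continuous on $(s_*,s_1]$. If $\int_p^{s_1}\mathcal K(p,s)(s-p)^{-1/2}h(s)\,ds=0$ for all $p\in(s_*,s_1)$, then $h=0$.
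\item[(ii)] Let $s(y)$ be smooth and positive with $s_y>0$ on $(y_0,y_1]$, where $y_0\ge-\infty$. Let $h(y,\phi)$ be continuous and $2\pi$-periodic in $\phi$. If $\int_\ell h\,d\phi=0$ for all chords $\ell$ of the metric $s^2(dy^2+d\phi^2)$, then $h=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Multiply by $(p-p_0)^{-1/2}$ and integrate over $p_0<p<s_1$. This gives
\[
\int_{p_0}^{s_1}\mathcal K_1(p_0,s)h(s)\,ds=0,\qquad
\mathcal K_1(p_0,s)=\int_0^1\frac{\mathcal K(p_0+z(s-p_0),s)}{\sqrt{z(1-z)}}\,dz.
\]
The kernel $\mathcal K_1$ is $C^1$, and $\mathcal K_1(s,s)=\pi\mathcal K(s,s)\ne0$. Differentiate with respect to $p_0$ and apply Gronwall's lemma.

(ii) The two halves of the chord with parameter $p$ and turning angle $\phi_0$ are given by $\phi=\phi_0\pm\Theta(p,s)$, where
\[
\Theta(p,s)=\int_p^s\frac{p\,y'(z)}{\sqrt{z^2-p^2}}\,dz.
\]
This function is $\sqrt{s-p}$ times a smooth function of $(p,s)$. Hence $\cos(j\Theta)$ is smooth for every $j\in\mathbb Z$, and it equals $1$ at $s=p$. Let $h_j$ be the $j$-th Fourier coefficient of $h$ in $\phi$. The $j$-th Fourier coefficient of $\int_\ell h\,d\phi$ with respect to $\phi_0$ is
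\[
2\int_p^{s_1}\frac{p\,y'(s)\cos(j\Theta(p,s))}{\sqrt{s+p}}\;\frac{h_j(y(s))}{\sqrt{s-p}}\,ds.
\]
It vanishes for all $p$, so $h_j=0$ by (i).
\end{proof}

\end{document}
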